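# Coherence for planar traces: one trace is coherent, two are not finitely axiomatisable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Selinger conjectured that string diagrams are complete for right traced, planar traced and spacial traced categories, which are notions of feedback that need no braiding. We settle all three conjectures. The first is true, and the free right traced category consists of the plane diagrams with no anticlockwise directed cycle. The other two are false, and no finite set of additional sound equations repairs them. We also prove Selinger's conjecture for spacial monoidal categories. The method comes from Hedges's coherence theorem for lenses and open games.

## 1. Introduction

A coherence theorem says that two terms are equal by the axioms exactly when their string diagrams are equivalent. The best previous results relevant here are the following.

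- **Without traces.** Joyal and Street [JS] proved coherence for monoidal categories under deformations that keep all wires ascending. Delpeuch and Vicary [DV] extended this to arbitrary planar isotopies.
- **With traces and a braiding.** Joyal, Street and Verity [JSV] embedded balanced traced categories in tortile categories. Selinger [S, §5.5] adapted this embedding to obtain coherence for braided traced categories. Both embeddings use the braiding.
- **With traces and no braiding.** Selinger [S, §§5.1, 5.2, 5.4] proposed axioms and conjectured coherence for right traced, planar traced and spacial traced categories. He noted the lack of a proof strategy, and suggested amending the axioms if coherence failed. I know of no previous resolution of these conjectures.

We prove the following. Definitions are in §2.

**Theorem A.**

1. Two right traced terms are equal by the axioms of right traced categories if and only if their diagrams are isotopic.
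2. A diagram is isotopic to the diagram of a right traced term if and only if it has no anticlockwise simple directed cycle.

Thus the isotopy classes of such diagrams form the free right traced category.

**Theorem B.** For every $m\ge1$ there are planar traced terms $s_m,t_m$ with isotopic diagrams and the following property. Let $\mathcal E$ be any set of equations that hold up to isomorphism of diagrams, each with fewer than $2m+4$ morphism variables. Then $s_m=t_m$ does not follow from $\mathcal E$.

Each of Selinger's axioms, including the monoidal axioms, has at most four morphism variables. So the six-box equation $s_1=t_1$ refutes both the planar traced and the spacial traced conjecture. Letting $m$ grow shows that neither theory of diagrams has a finite equational axiomatisation in the language of left and right traces. Even infinitely many axioms do not suffice if their numbers of variables are bounded.

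**Theorem C** ([S, Conjecture 3.4]). Two monoidal terms are equal by the axioms of spacial monoidal categories if and only if their diagrams are isomorphic.

**Method.** Hedges [H] proved coherence for symmetric diagrams whose wires may bend in only one way. He treats bends and dualised boxes as new generators and applies the Joyal–Street theorem to the enlarged signature. The one remaining move, carrying boxes round a bend, is an instance of extranaturality.

Right traced diagrams also bend in only one way, namely clockwise, and the same plan applies. Two further ingredients are needed. A traced category has no morphisms representing bends, so we supply them with profunctors. Also, a wire can now bend arbitrarily often, so we replace Hedges's single reflection by a sequence of half-turns controlled by an integer potential.

## 2. Definitions

Monoidal categories are taken to be strict, as usual without loss of generality. We write $XY$ for $X\otimes Y$ on objects, $gf$ for $g\circ f$ on morphisms, and $1$ for identities.

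A **right trace** is a family of maps $\mathrm{Tr}_R^X:\mathcal C(AX,BX)\to\mathcal C(A,B)$ satisfying:

- *tightening:* $\mathrm{Tr}_R^X((g\otimes1)f(h\otimes1))=g\,\mathrm{Tr}_R^X(f)\,h$;
- *sliding:* $\mathrm{Tr}_R^Y((1\otimes g)f)=\mathrm{Tr}_R^X(f(1\otimes g))$ for $f:AY\to BX$ and $g:X\to Y$;
- *vanishing:* $\mathrm{Tr}_R^If=f$ and $\mathrm{Tr}_R^{XY}f=\mathrm{Tr}_R^X\mathrm{Tr}_R^Yf$;
- *strength:* $\mathrm{Tr}_R^X(g\otimes f)=g\otimes\mathrm{Tr}_R^Xf$.

A left trace is the mirror image. A **planar traced** category has both traces. They must commute with each other and satisfy $\mathrm{Tr}_R^B(1_B\otimes f)=\mathrm{Tr}_L^A(f\otimes1_A)$ for all $f:I\to AB$ and all $f:AB\to I$.

A monoidal category is **spacial** if $h\otimes1_A=1_A\otimes h$ for all $h:I\to I$. A **spacial traced** category is a spacial planar traced category in which $\mathrm{Tr}_L^Af=\mathrm{Tr}_R^Af$ for all $f:A\to A$.

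A signature $\Sigma$ consists of object letters and generators $f:U\to V$, where $U,V$ are words. Terms are built from generators and identities by composition, tensor and the available traces.

### Diagrams

A **diagram** is drawn without crossings in a rectangular frame. It has finitely many boxes, labelled by generators, and smooth directed wires, labelled by letters. Circular wires are allowed. Wires enter the frame at the bottom and leave at the top, and they are vertical at their ends. A box is either **upright**, with inputs below and outputs above, or **inverted**, that is, rotated by a half-turn. We assume general position, so the height function on each wire has finitely many critical points, all of them local extrema.

A term $t$ has a standard diagram $D(t)$ with upright boxes. A right trace joins the rightmost outputs to the rightmost inputs by **return wires** descending on the right. A left trace does the same on the left.

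Two diagrams are **isomorphic** if there is a bijection of their boxes and wires preserving labels, directions and attachments to the ordered ports of the boxes and frame.

They are **isotopic** if such a bijection is induced by a homeomorphism of the frame that fixes its boundary and respects the input and output sides of boxes. By Alexander's trick this is the usual planar isotopy, in which boxes may rotate. All the axioms above are sound for isomorphism, and the planar traced axioms are sound for isotopy [S].

A connected plane graph is determined by its cyclic orders at vertices and its outer face. Consequently:

> (∗) Isomorphic diagrams in which every box and wire is connected to the frame are isotopic.

A diagram is **progressive** if all boxes are upright and all wires ascend. Given an interpretation of its signature in a monoidal category, slicing it horizontally gives a morphism, its **value**. The Joyal–Street theorem [JS] says that the value is well defined and invariant under deformation through progressive diagrams.

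## 3. Three lemmas on plane diagrams

At each extremum a wire turns clockwise or anticlockwise. Define the **turning number** of a wire by
$$w(e)=\#\{\text{clockwise extrema of }e\}-\#\{\text{anticlockwise extrema of }e\}.$$
It is the total clockwise rotation of the tangent, measured in half-turns.

Let $G(D)$ be the directed graph whose vertices are the boxes and one vertex $\infty$ for the frame, and whose edges are the non-circular wires. A **potential** is an integer function $p$ on the vertices with $p(\infty)=0$. Put
$$\delta p(e)=p(\text{target of }e)-p(\text{source of }e).$$
An isotopy $D\to D'$ **has potential $p$** if $w'=w+\delta p$, and $p(v)$ is odd exactly when $v$ is upright in one diagram and inverted in the other. Potentials add when isotopies are composed.

**Lemma 1.**

(a) The sum of $w$ along a simple directed cycle of a diagram is $2$ if the cycle is clockwise and $-2$ otherwise. Along a simple directed path from the bottom of the frame to the top, the sum is $0$.

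(b) Every isotopy has a potential.

(c) For every diagram $D$ and potential $p$, some isotopy $D\to D'$ has potential $p$.

*Proof.* (a) This is Hopf's theorem that the tangent of a simple closed curve makes one full turn. For a path, first close it up outside the frame.

(b) Take a simple cycle of $G(D)$, ignoring directions. Complete it to a simple closed curve by an arc in each box it visits, and by an arc outside the frame if it visits $\infty$. Do the same in $D'$, using the same outside arc.

The turning of an arc in a box depends only on the ports it joins. The two closed curves have the same orientation. By Hopf's theorem, the signed sum of $w'-w$ round the cycle is therefore zero. Hence $w'-w=\delta p$ for some potential $p$.

The parity of $w(e)$ is the parity of the number of ends of $e$ at inverted boxes. So the parity condition holds on the component of $\infty$, and it holds on each other component after adding a constant to $p$ there.

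(c) Shrink each box $v$ and rotate it clockwise by $p(v)$ half-turns inside a small disc, dragging its wires along. ∎

The next lemma is the familiar removal of zigzags; compare [D]. Its proof does not depend on the directions in which wires meet boxes.

**Lemma 2.** Let $e$ be a wire of $D$. There is an isotopy $D\to D'$ of potential $0$ after which $e$ has exactly $|w(e)|$ extrema and the other wires have the same extrema as before. If $D-e$ is progressive, then $D'-e$ is progressive and has the same value.

*Proof.* Regard extrema as nodes, and put all nodes and boxes at different heights. If $e$ has more than $|w(e)|$ extrema, then two consecutive ones turn in opposite senses. They are a minimum $\cup$ and a maximum $\cap$, joined by a monotone arc $s$ that is the right leg of one and the left leg of the other. By symmetry, suppose $s$ is the right leg of $\cup$.

The arc $s$ splits the horizontal strip between the two nodes into a left part $L$ and a right part $R$. Slide $L$ up and $R$ down. This is the interchange law
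$$(1\otimes\cap\otimes1)(L\otimes1_s\otimes R)(1\otimes\cup\otimes1)=(L\otimes1)(1\otimes z\otimes1)(1\otimes R),$$
where $z=(1\otimes\cap)(\cup\otimes1)$ is a zigzag in an otherwise empty rectangle. Replace $z$ by a straight segment and repeat. The rest of the diagram has undergone only interchanges. ∎

The third lemma is due to Delpeuch and Vicary [DV]. We include a short proof of the form we need.

**Lemma 3.** Isotopic progressive diagrams $D,D'$ have the same value.

*Proof.* We use induction on the number of boxes, for all signatures at once. With no boxes, both values are identities. Otherwise put the boxes at different heights and let $v$ be the lowest box of $D$.

*Case 1: $v$ has an input.* Its input wires come from consecutive points on the bottom of the frame, and the regions between them are empty. The same is then true in $D'$. So each box below $v$ in $D'$ lies wholly to the left or wholly to the right of this bundle of wires, and interchanges make $v$ the lowest box of $D'$.

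Both diagrams now begin with the same slice $1\otimes v\otimes1$. Removing this slice amounts to removing a regular neighbourhood of the union of the bottom edge, the bundle with the regions inside it, and $v$. The remainders are therefore isotopic, and induction applies.

*Case 2: $v$ has no inputs.* Add to $D$ an ascending wire $\gamma$ from the bottom of the frame to the input side of $v$. Give it a new label, interpreted as $I$, so that the value is unchanged. Add to $D'$ the image $\gamma'$ of $\gamma$ under the homeomorphism, smoothed and in general position.

We can arrange that $w(\gamma')=0$. If $v$ is connected to the frame in $D$, this follows from Lemma 1(b): $\delta p$ vanishes on the old wires, so $p(v)=0$. Otherwise, take a simple closed curve running closely round the outside of the component of $v$ in $D'$, meeting $\gamma'$ once and missing $D'$. A Dehn twist along it, in either direction, fixes $D'$ and changes the even number $w(\gamma')$ by $\pm2$. Suitable twists make this number zero.

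By Lemma 2 we can now make $\gamma'$ ascend without changing the value of $D'$. Case 1 then applies. ∎

## 4. Proof of Theorem A

In this section $\mathrm{Tr}$ means $\mathrm{Tr}_R$.

### 4.1 Bends as generators

Call a diagram **clockwise** if all its extrema are clockwise. The diagram of every right traced term is clockwise.

Following [H], enlarge $\Sigma$ to a signature $M(\Sigma)$. Add a letter $x^*$ for each letter $x$, and write $(x_1\cdots x_n)^*=x_n^*\cdots x_1^*$. Add generators
$$\eta_x:I\to xx^*,\qquad \varepsilon_x:xx^*\to I,\qquad f^*:V^*\to U^*\quad\text{for each } f:U\to V.$$

A clockwise diagram can be read as a progressive diagram over $M(\Sigma)$. Descending arcs are labelled $x^*$, minima are $\eta_x$, maxima are $\varepsilon_x$, and an inverted $f$ is $f^*$. For a word $U$, let $\eta_U$ and $\varepsilon_U$ denote nested cups and caps.

We interpret these generators in profunctors. For the description of a trace as a transformation of profunctors, see also [HV].

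**Lemma 4.** Let $\Sigma$ be interpreted in a small right traced category $\mathcal C$, and write $[t]$ for the interpretation of a term $t$. There are a monoidal category $\mathcal P$, a faithful functor $(-)^+:\mathcal C\to\mathcal P$, and an interpretation of $M(\Sigma)$ in $\mathcal P$ such that:

(a) for each generator $f:U\to V$,
$$\varepsilon_V(f\otimes1)=\varepsilon_U(1\otimes f^*),\qquad (1\otimes f^*)\eta_V=(f\otimes1)\eta_U;$$

(b) the value of $D(t)$ is $[t]^+$ for every right traced term $t$.

*Proof.* Let $\mathcal P$ be the category of functors $\mathcal C^{op}\times\mathcal C\to\mathbf{Set}$. Its unit is the hom functor and its tensor is
$$(P\otimes Q)(A,B)=\int^{M}Q(A,M)\times P(M,B).$$
We suppress its canonical coherence isomorphisms. Define
$$X^+(A,B)=\mathcal C(A,BX),\qquad X^-(A,B)=\mathcal C(AX,B).$$
For $f:X\to Y$, let $f^+:X^+\to Y^+$ be postcomposition with $1\otimes f$, and let $f^-:Y^-\to X^-$ be precomposition with $1\otimes f$. The functor $(-)^+$ is faithful, because $f^+$ sends $1_X\in X^+(X,I)$ to $f$.

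The Yoneda lemma gives isomorphisms
$$X^+\otimes Y^+\cong(XY)^+,\qquad Y^-\otimes X^-\cong(XY)^-,$$
$$(X^+\otimes P\otimes Y^-)(A,B)\cong P(AY,BX).$$
These are natural and compatible with iterated tensors, since they are given by composition. In particular $(-)^+$ is strong monoidal, and $(X^+\otimes Y^-)(A,B)\cong\mathcal C(AY,BX)$.

Define $\eta_X:I\to X^+\otimes X^-$ and $\varepsilon_X:X^+\otimes X^-\to I$ by
$$\eta_X(h)=h\otimes1_X,\qquad \varepsilon_X(k)=\mathrm{Tr}^Xk.$$
Tightening says that $\varepsilon_X$ is a natural transformation. Vanishing says that $\varepsilon_I=1$ and $\varepsilon_{XY}=\varepsilon_X(1\otimes\varepsilon_Y\otimes1)$. The corresponding identities for $\eta$ are immediate. So this notation agrees with that for nested caps and cups. Interpret $x,x^*,f,f^*$ by $[x]^+,[x]^-,[f]^+,[f]^-$.

(a) On $k:AV\to BU$, the two sides of the first equation give $\mathrm{Tr}^V((1\otimes f)k)$ and $\mathrm{Tr}^U(k(1\otimes f))$. These are equal by sliding. Both sides of the second equation send $h$ to $h\otimes f$.

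(b) Use induction on $t$. Only the trace needs checking. For $f:UX\to VX$, the composite $(1\otimes\varepsilon_X)(f^+\otimes1)(1\otimes\eta_X)$ sends $h:A\to BU$ to
$$\mathrm{Tr}^X\big((1_B\otimes f)(h\otimes1_X)\big)=(1_B\otimes\mathrm{Tr}^Xf)\,h,$$
by tightening and strength. So the composite is $(\mathrm{Tr}^Xf)^+$. ∎

Every clockwise diagram now has a value in $\mathcal P$.

### 4.2 Half-turns

Write $\chi_v$ for the potential that is $1$ at the box $v$ and $0$ elsewhere.

**Lemma 5.** Clockwise diagrams $D,D'$ related by an isotopy of potential $0$ or $\chi_v$ have the same value.

*Proof.* Suppose the potential is $0$. Corresponding boxes are then the same way up. Corresponding wires have the same number $w(e)$ of extrema, all clockwise, with the same sequence of maxima and minima. Adjust the homeomorphism along each wire so that it matches these extrema. Then $D$ and $D'$ are isotopic as progressive diagrams over $M(\Sigma)$, and Lemma 3 applies.

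Now suppose the potential is $\chi_v$, where $v$ is upright in $D$ and is labelled $f:U\to V$. Every wire $e$ leaving $v$ has $w(e)\ge1$. If $e$ is not a loop, this holds because $w'(e)=w(e)-1\ge0$. If $e$ is a loop, it holds by Lemma 1(a).

In a small neighbourhood of $v$, put a zigzag in the bundle of outgoing wires. The bundle turns clockwise, descends on the right of $v$, and turns anticlockwise to ascend again. Enclose $v$ and the new maxima in a rectangle with contents $\varepsilon_V(f\otimes1)$, and regard this rectangle as a single box.

Outside the rectangle, a wire $e$ has turning number $w(e)-1$ if it leaves $v$, and $w(e)$ otherwise. All these numbers are nonnegative. By Lemma 2 we can make every extremum outside the rectangle clockwise.

Let $T_1$ be the resulting clockwise diagram. Let $T_2$ be obtained from it by replacing the contents of the rectangle with $\varepsilon_U(1\otimes f^*)$. By Lemma 4(a), $T_1$ and $T_2$ have the same value.

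The isotopy $D\to T_1$ has potential $0$. Sliding $v$ round the bend is an isotopy $T_1\to T_2$ of potential $\chi_v$. Hence the induced isotopy $T_2\to D'$ has potential $0$. By the first paragraph, all four diagrams have the same value.

If $v$ is inverted in $D$, rotate this local construction by a half-turn and use the second equation of Lemma 4(a). ∎

### 4.3 Proof of Theorem A(1)

Soundness is known. For completeness, let $D=D(s)$ and $D'=D(t)$ be isotopic. Take $\mathcal C$ to be the category of right traced terms modulo the axioms.

Let $w$ be the turning function of $D$. Call a potential $p$ **admissible** if $w+\delta p\ge0$. By Lemmas 1(c) and 2, each admissible $p$ is the potential of an isotopy from $D$ to a clockwise diagram $D_p$. By Lemma 5, the value of $D_p$ depends only on $p$, and is the same for admissible potentials differing by some $\chi_v$.

*Claim.* Any two admissible potentials $p,q$ are joined by steps $\pm\chi_v$ through admissible potentials.

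This is a standard kind of argument for height functions; compare [P]. Use induction on $\sum_v|q(v)-p(v)|$. If $p\ne q$, we may exchange them so that $\max(q-p)>0$. Let $S$ be the set of vertices where this maximum is attained. Then $\infty\notin S$.

Call a wire *tight* if $w+\delta p$ vanishes on it. For a tight wire $e$ from $u\in S$ to $u'$,
$$0\le(w+\delta q)(e)=(q-p)(u')-(q-p)(u),$$
so $u'\in S$. There is no directed cycle of tight wires in $S$, because $w+\delta p$ sums to $2$ round a simple directed cycle. Hence some $v\in S$ has no outgoing tight wire. Then $p+\chi_v$ is admissible and closer to $q$. This proves the claim.

By Lemma 1(b), the given isotopy has a potential $q$. It is admissible because $D'$ is clockwise. Applying the claim to $0$ and $q$ shows that $D$ and $D'$ have the same value. Lemma 4(b) gives $[s]^+=[t]^+$, and faithfulness gives $[s]=[t]$. ∎

### 4.4 Proof of Theorem A(2)

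The diagram of a right traced term has $w\ge0$, so by Lemma 1(a) it has no anticlockwise simple directed cycle. This property is invariant under isotopy.

Conversely, suppose $D$ has no such cycle. Make all boxes upright, so that $w$ is even. By Lemma 1(a), every directed cycle of $G(D)$ has nonnegative weight, including those through $\infty$.

Let $\mu(v)$ be the least weight of a directed walk ending at $v$, allowing the empty walk. Then $p=\mu(\infty)-\mu$ is even and satisfies $w+\delta p\ge0$. By Lemmas 1(c) and 2, we may therefore assume that $D$ is clockwise with upright boxes. Put all boxes and extrema at different heights.

Use induction on the number of descending arcs. If there are none, $D$ is progressive and slices into a monoidal term.

Otherwise, consider the descending arcs that have no descending arc to their left at the height of their own lower end. The arc with the lowest lower end is one of them. Among them choose $s$ with the highest lower end.

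No descending arc lies to the left of $s$ at any height. Indeed, any such arc has its lower end above that of $s$. Among such arcs, the one with the lowest lower end would contradict the choice of $s$.

So the strip spanned by $s$ has the form
$$\big((1\otimes\varepsilon_x)(L\otimes1_{x^*})(1\otimes\eta_x)\big)\otimes R,$$
where $L$ is progressive over $\Sigma$. The first factor is the diagram of $\mathrm{Tr}^xL$. Replace it by a new generator, apply the induction hypothesis, and substitute back. ∎

## 5. Proof of Theorem B

### 5.1 The equations

Take letters $A,B,E,F,X,Y$ and, for $1\le i\le m$, distinct generators
$$a:AX\to AX,\qquad b_i:EX\to EX,\qquad \sigma_i:I\to FE,$$
$$d:YB\to YB,\qquad c_i:YF\to YF,\qquad \tau_i:FE\to I.$$
Put $Z=FE$ and define
$$\beta_i=(1_F\otimes b_i)(\sigma_i\otimes1_X):X\to ZX,\qquad \beta_i'=(\tau_i\otimes1_X)(1_F\otimes b_i):ZX\to X,$$
$$\gamma_i=(1_Y\otimes\tau_i)(c_i\otimes1_E):YZ\to Y,\qquad \gamma_i'=(c_i\otimes1_E)(1_Y\otimes\sigma_i):Y\to YZ.$$
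Next define
$$P=\mathrm{Tr}_R^X\big((1\otimes\beta_m)\cdots(1\otimes\beta_1)\,a\big):A\to AZ^m,$$
$$Q=\mathrm{Tr}_L^Y\big(d\,(\gamma_m\otimes1)\cdots(\gamma_1\otimes1)\big):Z^mB\to B,$$
$$P'=\mathrm{Tr}_R^X\big(a\,(1\otimes\beta'_m)\cdots(1\otimes\beta'_1)\big):AZ^m\to A,$$
$$Q'=\mathrm{Tr}_L^Y\big((\gamma'_m\otimes1)\cdots(\gamma'_1\otimes1)\,d\big):B\to Z^mB.$$
The two terms, both of type $AB\to AB$, are
$$s_m=(1_A\otimes Q)(P\otimes1_B),\qquad t_m=(P'\otimes1_B)(1_A\otimes Q').$$

Both diagrams have exactly the following wires:

- an $A$-path from the bottom of the frame through $a$ to the top;
- a $B$-path from the bottom of the frame through $d$ to the top;
- an $X$-labelled cycle $C_X:\ a\to b_1\to\cdots\to b_m\to a$;
- a $Y$-labelled cycle $C_Y:\ d\to c_1\to\cdots\to c_m\to d$;
- $E$-wires $\sigma_i\to b_i\to\tau_i$ and $F$-wires $\sigma_i\to c_i\to\tau_i$.

Call this isomorphism type $G_m$. It is connected, so $D(s_m)$ and $D(t_m)$ are isotopic by (∗).

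One can picture the two cycles as descending side by side between the $A$-path and the $B$-path, joined by the rungs $\sigma_i,\tau_i$. We will show that a term must group all the $\sigma_i$ with one cycle and all the $\tau_i$ with the other, and that changing this choice needs a large axiom.

### 5.2 Every term for $G_m$ has one of two types

Treat a trace over a word as an abbreviation for iterated traces over letters. This can only make more equations derivable.

In the standard diagram, each occurrence of a subterm $u$ occupies a rectangle $R(u)$. These rectangles are nested or disjoint. Wires enter a rectangle only through its bottom and leave only through its top. Wires ascend except along return wires. For the planarity arguments below, shrink the boxes to points.

Fix any term whose diagram has isomorphism type $G_m$.

**Lemma 6.** The $A$-path and the $B$-path use no return wire. Each of $C_X,C_Y$ uses exactly one, and the corresponding trace is the smallest subterm containing that cycle.

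*Proof.* Suppose one of these four simple curves uses the return wire of a trace with body $u_0$. Inside $R(u_0)$, the curve consists of disjoint arcs from bottom to top. One of them starts at the outermost input on the traced side, and one ends at the outermost output on that side. Since the arcs cannot cross, these are the same arc.

Hence the curve is closed and consists of that arc and that return wire. In particular, it lies within that trace. This rules out the two paths.

A cycle must use some return wire. It cannot use two, since each of the two traces would then contain the other. Finally, any subterm containing the cycle contains its return wire, and so contains the trace. ∎

Call these two trace subterms $u_X$ and $u_Y$. Partition the boxes into four classes:
$$\mathcal X=\{a,b_1,\dots,b_m\},\quad \mathcal Y=\{d,c_1,\dots,c_m\},\quad \mathcal S=\{\sigma_1,\dots,\sigma_m\},\quad \mathcal T=\{\tau_1,\dots,\tau_m\}.$$

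**Lemma 7.** The subterms $u_X,u_Y$ are disjoint. Their sets of boxes are, respectively, either

- **type I:** $\mathcal X\cup\mathcal S$ and $\mathcal Y\cup\mathcal T$; or
- **type II:** $\mathcal X\cup\mathcal T$ and $\mathcal Y\cup\mathcal S$.

*Proof.* Let $u_0$ be the body of $u_X$. By Lemma 6, $C_X$ crosses $R(u_0)$ in a single ascending arc $\pi$. For some $0\le j\le m$, this arc visits the boxes in the order
$$b_{j+1},\dots,b_m,\ a,\ b_1,\dots,b_j.$$
The $A$-path ascends, so it also crosses $R(u_0)$ in a single arc $\alpha$. The two arcs meet only at $a$, and elsewhere $\alpha$ is to the left of $\pi$.

They divide $R(u_0)$ into four regions: one left of $\alpha$, one right of $\pi$, a lower triangle $\Delta^-$ between them, and an upper triangle $\Delta^+$ between them.

No wire attaches to the left of the $A$-path or to the right of $C_X$. Since the diagram is connected, the first two regions contain no boxes.

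From each box of $\mathcal Y$, there is a directed path of $Y$- and $B$-wires to the top of the frame. This path misses $\alpha$ and $\pi$, and it cannot leave $R(u_0)$ through the bottom. So no box of $\mathcal Y$ lies in $\Delta^-$. Dually, each box of $\mathcal Y$ is reached by such a path from the bottom of the frame, so none lies in $\Delta^+$.

Thus $u_X$ contains no box of $\mathcal Y$. By mirror symmetry, $u_Y$ contains no box of $\mathcal X$. So neither subterm contains the other, and they are disjoint.

For $i>j$, the wire $b_i\to\tau_i$ starts in $\Delta^-$ and cannot leave it. For $i\le j$, the wire $\sigma_i\to b_i$ ends in $\Delta^+$ and cannot have entered it from outside. Therefore
$$\tau_i\in u_X\ \ (i>j),\qquad \sigma_i\in u_X\ \ (i\le j).$$
By mirror symmetry there is $0\le k\le m$ with
$$\tau_i\in u_Y\ \ (i>k),\qquad \sigma_i\in u_Y\ \ (i\le k).$$
The box $\sigma_1$ cannot lie in both subterms, so $\min(j,k)=0$. The box $\tau_m$ cannot lie in both, so $\max(j,k)=m$. The case $(j,k)=(m,0)$ is type I, and $(j,k)=(0,m)$ is type II. ∎

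By inspection, $s_m$ has type I and $t_m$ has type II.

### 5.3 Changing type needs many variables

An equational derivation is a chain of steps replacing $K[\ell\theta]$ by $K[r\theta]$. Here $\ell=r$ is an axiom read in either direction, $K$ is a context with one hole, and $\theta$ substitutes words for object variables and terms for morphism variables.

If the axioms hold up to isomorphism of diagrams, every term in a derivation starting at $s_m$ has diagram $G_m$. A derivation of $s_m=t_m$ must therefore contain a step from type I to type II. The next lemma completes the proof of Theorem B.

**Lemma 8.** Suppose $\ell$ and $r$ have isomorphic diagrams, $t=K[\ell\theta]$ has type I, and $t'=K[r\theta]$ has type II. Then $\ell$ has at least $2m+4$ distinct morphism variables.

*Proof.* The terms $\ell$ and $r$ contain the same morphism variables, with the same multiplicities. Call $\theta(x)$ a *block* if $x$ is one of these variables and $\theta(x)$ contains a box. Each generator occurs once in $t$, so the variable of a block occurs once in $\ell$ and once in $r$. It suffices to find $2m+4$ blocks.

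*Step 1: the blocks partition the boxes.* Suppose the subterm $u_X$ of $t$ is disjoint from the hole, or contains the hole, or lies inside a block. In each case $t'$ has a corresponding subterm with an isomorphic diagram. That subterm contains $C_X$ and no $\tau_i$, which is impossible in type II.

So $u_X$ lies inside the hole, but not inside a block. The same argument applies to $u_Y$, and to both distinguished subterms of $t'$.

By Lemma 7, every box is therefore in the hole, and hence in a block. Moreover, in each of $t$ and $t'$, every block is a proper subterm of $u_X$ or of $u_Y$.

*Step 2: each block has boxes from just one class.* By Step 1 applied to $t$, its boxes lie in $\mathcal X\cup\mathcal S$ or in $\mathcal Y\cup\mathcal T$. By Step 1 applied to $t'$, they lie in $\mathcal X\cup\mathcal T$ or in $\mathcal Y\cup\mathcal S$. So they lie in one of $\mathcal X,\mathcal Y,\mathcal S,\mathcal T$.

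*Step 3: no block contains two boxes of $\mathcal X$.* Suppose one does, and consider its rectangle in $D(t)$. It lies in the body of $u_X$. The ascending arc $\pi$ from Lemma 7 crosses the rectangle once, passing through two consecutive boxes, first $y$ and then $z$.

The left output of $y$ leads directly to the frame or to some $\tau_i$. By Step 2, it must leave the rectangle through the top. The left input of $z$ comes directly from the frame or from some $\sigma_i$, so it must enter through the bottom.

These two distinct wires give arcs in the part of the rectangle to the left of $\pi$. One joins $y$ to the top, and the other joins the bottom to $z$. Their endpoints alternate on the boundary of that region, so they cross. This is a contradiction.

By mirror symmetry, no block contains two boxes of $\mathcal Y$. Thus $\mathcal X$ and $\mathcal Y$ need $m+1$ blocks each, and $\mathcal S$ and $\mathcal T$ need at least one each. This gives at least $2m+4$ blocks. ∎

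In particular, terms modulo the spacial traced axioms form a planar traced category in which $s_1\ne t_1$, although the two diagrams are isotopic.

## 6. Proof of Theorem C

Soundness is clear. For completeness, interpret a progressive diagram $D$ in a spacial monoidal category.

If $D$ has components not attached to the frame, choose one, $K$, whose bounded faces are empty. It lies in a disc meeting nothing else. So $D$ is isotopic to the progressive diagram obtained by deleting $K$ and inserting a tiny scaled copy of it in the same face. By Lemma 3, the value is unchanged.

The tiny copy is a morphism $I\to I$, and the spacial axiom moves it to the far left. Repeating gives
$$\mathrm{val}(D)=\mathrm{val}(K_1)\otimes\cdots\otimes\mathrm{val}(K_n)\otimes\mathrm{val}(D_0),$$
where the $K_i$ are the unattached components and $D_0$ is the part attached to the frame. The order of the $K_i$ is irrelevant, since morphisms $I\to I$ commute.

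Now let $D'$ be a progressive diagram isomorphic to $D$. By (∗), $D_0$ and $D_0'$ are isotopic. Corresponding components $K_i,K_i'$ have the same cyclic orders at their boxes, so their faces correspond.

Their outer faces also correspond. To see this, walk round the boundary of a face, keeping the face on the left. Since all wires ascend, the total turning is determined by the sequence of ports passed, and so is preserved by isomorphism. It is one anticlockwise turn for a bounded face and one clockwise turn for the outer face.

Hence $K_i$ and $K_i'$ are isotopic. Applying Lemma 3 to each factor gives $\mathrm{val}(D)=\mathrm{val}(D')$. ∎
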